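\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\DAct}{\mathrm{DA}_{\mathrm{ct}}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Dbct}{D^{\mathrm{b}}_{\mathrm{ct}}}
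\newcommand{\Dbgeo}{D^{\mathrm{b}}_{\mathrm{geo}}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\Pervgeo}{\mathrm{Perv}_{\mathrm{geo}}}
\newcommand{\Bti}{\mathrm{Bti}}
\newcommand{\Nri}{\mathrm{Nri}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\pH}{{}^{\mathrm{p}}H}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\thh}{\widetilde{h}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A direct comparison of categories of Nori motivic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jacobsen and Terenzi proved that the derived category of Ivorra--Morel's perverse Nori motives is equivalent to Ayoub's category of complexes of geometric origin equivariant under the motivic Galois group.
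We give a short proof of their theorem.
It rests on one computation: since the motivic Hopf algebra is connective, every coinduced equivariant sheaf is the $0$-th cohomology of the realization of a Voevodsky motive.
The equivalence is obtained without fundamental exact sequences, without the Choudhury--Gallauer isomorphism, and without the six operations on perverse Nori motives, whose existence becomes a corollary.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Motivation and goal of the paper}

Fix a field $k$ and an embedding $\sigma \colon k \hookrightarrow \C$.
Nori's category of motives over $k$ has two descriptions: it solves a universal problem, and it is the category of representations of a pro-algebraic group.
Each description suggests a theory of motivic sheaves over a $k$-variety $X$.
The first leads to the abelian category $\cM(X)$ of Ivorra--Morel~\cite{IM}.
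The second leads to the stable $\infty$-category $\Dbgeo(X)^G$ of Ayoub~\cite{AyoAnab}, where $G$ is the motivic Galois group of $k$.

Jacobsen--Terenzi showed in~\cite{JT} that the two theories agree.
The goal of this paper is to give a simpler proof, by checking directly that the perverse heart of Ayoub's category solves the universal problem which defines $\cM(X)$.

\subsection*{History and previous work}

Both theories start from the Betti realization of constructible Voevodsky motives,
\[
\Bti_X^* \colon \DAct(X) \to \Dbgeo(X),
\]
whose target is the category of constructible complexes of geometric origin.
Ivorra--Morel define $\cM(X)$ as the universal abelian factorization of $\pH^0 \circ \Bti_X^*$.
They construct four operations on $\Db(\cM(X))$ for quasi-projective $X$, and Terenzi constructs the remaining two in~\cite{Ter}.
Tubach lifts the operations to $\infty$-categories in~\cite{Tub}, and deduces realizations of Voevodsky motives into $\Db(\cM(X))$ and into mixed Hodge modules.

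Ayoub's theory starts from the algebra $\cB \in \DA(k)$ representing Betti cohomology.
Its realization $\cH$ is a derived Hopf algebra without cohomology in positive degrees~\cite{AyoHopf}, and $G$ is the spectrum of $H^0(\cH)$.
Choudhury--Gallauer identified $G$ with Nori's group in~\cite{CG}.
The objects of $\Dbgeo(X)$ are the compact $\cB$-modules in $\DA(X)$, and $G$ acts on $\cB$.
Thus $G$ acts on $\Dbgeo(X)$, and the homotopy-fixed points inherit the six operations.

The proof in~\cite{JT}, which is the only one we know of, is Tannakian.
Using the six operations on both sides and the theorem of Choudhury--Gallauer, it reduces the comparison to motivic local systems near the generic point of $X$.
The Tannaka group on each side is then shown to be an extension of $G$ by a geometric fundamental group.
On Ivorra--Morel's side this is a theorem of Jacobsen~\cite{Jac}, which depends on Tubach's Hodge realization.
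On Ayoub's side it requires a theory of equivariant Tannakian categories.
Galois descent is needed on both sides to treat varieties without rational points.

\subsection*{Main results}

We reprove the main theorem of~\cite{JT}, for the same comparison functors.

\begin{thm*}[Thm.~\ref{thm:comp}, Prop.~\ref{prop:six}]
Let $X$ be any $k$-variety.
The universal property of $\cM(X)$ induces an equivalence
\[
o_X \colon \Db(\cM(X)) \xrightarrow{\sim} \Dbgeo(X)^G.
\]
These equivalences commute with the six operations.
\end{thm*}

Here is the idea.
After passing to ind-objects, the functor $\omega$ which forgets the $G$-action has a right adjoint $\omega_*$, the coinduction.
On the other hand, a complex of geometric origin $L$ is a $\cB$-module, so it has an underlying Voevodsky motive $RL$.
The realization of $RL$ is a twisted form of $\cH \otimes L$, while $\omega_* L$ is a twisted form of $H^0(\cH) \otimes L$.
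Since $\cH$ is connective, we obtain:

\begin{prop*}[Prop.~\ref{prop:coind}]
For every ind-perverse sheaf of geometric origin $L$, the object $\omega_* L$ is the $0$-th perverse cohomology of the equivariant realization of $RL$.
\end{prop*}

Every equivariant perverse sheaf embeds into a coinduced one, and hence into the cohomology of a motive.
It remains to show that $G$-stable subobjects of the cohomology of a motive $A$ are motivic.
Given such a subobject, embed the quotient into an injective ind-perverse sheaf $I$.
By Beilinson's theorem, the resulting map $\pH^0 \Bti_X^* A \to I$ comes from a map $\Bti_X^* A \to I$, that is, from a morphism of motives $A \to RI$.
By the proposition, the kernel of this morphism on cohomology is the given subobject.
This identifies the two abelian categories.
Coinduction also carries Beilinson's theorem over to equivariant complexes, which identifies the derived categories.

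Apart from the foundations of Ayoub's construction, the only substantial input for the equivalence is the non-equivariant Beilinson theorem for $\Dbgeo(X)$, which is used in~\cite{JT} as well.
We include its deduction from Nori's theorem on constructible sheaves.
The operations of~\cite{IM} and~\cite{Ter} appear only at the end, when we check that they agree with Ayoub's.

\subsection*{Related work}

The comparison functors, the perverse $t$-structure on $\Dbgeo(X)^G$, and the equivariant form of Beilinson's theorem are all taken from~\cite{JT}; we prove what we need about them.
In~\cite[\S~4.3]{JT} the last result is obtained by rerunning Beilinson's proof, and it is left open whether it can be deduced from the non-equivariant one.
The proof of Proposition~\ref{prop:Bei-equiv} is such a deduction.

Recognizing a universal abelian category by lifting injective objects is an idea from the theory of Adams spectral sequences.
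Patchkoria--Pstr\k{a}gowski show in~\cite{PP} that homology theories admitting such lifts correspond to Gabriel quotients of the Freyd envelope, and Proposition~\ref{prop:hearts} follows the same principle.
The use of the ordinary heart to control inverse images and tensor products in \S~\ref{subsect:six} is due to Tubach~\cite{Tub}.

\subsection*{Structure of the paper}

Section~\ref{sect:geo} collects what we need about sheaves of geometric origin.
Section~\ref{sect:equiv} recalls Ayoub's construction and computes the coinduced objects.
Section~\ref{sect:comp} proves the comparison theorem, and Section~\ref{sect:appl} records some consequences of the proof.

\section*{Notation and conventions}
\addcontentsline{toc}{section}{Notation and conventions}

\subsection*{Varieties, sheaves and motives}

\begin{itemize}
\item Varieties over $k$ are reduced, separated and of finite type, and $X^\sigma$ is the analytification of $X$. All coefficients are rational.
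\item $\Dbct(X)$ is the stable $\infty$-category of bounded complexes on $X^\sigma$ which are constructible for a stratification defined over $k$. Its perverse heart is $\Perv(X)$.
\item $\DA(X)$ is the stable $\infty$-category of \'etale Voevodsky motives over $X$. It is the ind-completion of its subcategory $\DAct(X)$ of constructible objects. The category $\DA(k)$ acts on it by inverse image and tensor product.
\item Degrees are cohomological, and \emph{connective} means concentrated in degrees $\leq 0$.
\end{itemize}

\subsection*{Derived categories and $t$-structures}

We use three standard facts.
\begin{itemize}
\item[(T1)] A bounded $t$-structure on a small stable $\infty$-category $\cC$, with heart $\cA$, extends to the $t$-structure $(\Ind \cC^{\leq 0}, \Ind \cC^{\geq 0})$ on $\Ind \cC$.
Its truncations commute with filtered colimits, and an object with $H^n = 0$ for all $n > 0$ is connective.
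Its heart is the Grothendieck category $\Ind \cA$, which has enough injectives.
See~\cite[Prop.~2.13]{AGH}.

\item[(T2)] For an abelian category $\cA$ and a stable $\infty$-category $\cC$, restriction identifies the $\infty$-category of exact functors $\Db(\cA) \to \cC$ with that of additive functors $\cA \to \cC$ taking short exact sequences to fibre sequences~\cite[\S~7.4]{BCKW}; see~\cite{Vol} for a dg version.
The same holds in several variables, by treating one variable at a time.
In particular, if two exact functors take $\cA$ into the heart of a $t$-structure, natural transformations between them correspond, up to homotopy, to ordinary natural transformations between their restrictions to $\cA$.

\item[(T3)] If $\cA$ is the heart of a bounded $t$-structure on $\cC$, the resulting functor $\Db(\cA) \to \cC$ is an equivalence if and only if every morphism $K \to L[n]$ with $K, L \in \cA$ and $n \geq 1$ is killed by some monomorphism $L \to L'$ in $\cA$~\cite[Prop.~3.1.16]{BBD}.
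\end{itemize}

\section{Recollections on sheaves of geometric origin}\label{sect:geo}

No group action appears in this section.
We recall how sheaves of geometric origin are related to Voevodsky motives, and we put Beilinson's theorem into the form needed later.

\subsection{Modules over the Betti algebra}

The Betti realization $\Bti_X^* \colon \DAct(X) \to \Dbct(X)$ commutes with the six operations~\cite{AyoBetti}.
Over $k$, it extends to a colimit-preserving functor $\DA(k) \to D(\Q)$, with right adjoint $\Bti_{k,*}$.

\begin{nota}
Let $X$ be a $k$-variety.
\begin{itemize}
\item $\Dbgeo(X) \subset \Dbct(X)$ is the thick subcategory generated by the complexes $p_* \Q$, for $p \colon W \to X$ proper.
\item $\cB := \Bti_{k,*} \Q$ is the Betti algebra, a commutative algebra in $\DA(k)$.
\item $\cD(X) := \Mod_{\cB}(\DA(X))$. We write $F := \cB \otimes - \colon \DA(X) \to \cD(X)$ for the free module functor and $R$ for its right adjoint, the forgetful functor.
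\end{itemize}
\end{nota}

\begin{thm}[{\cite[\S~1.6]{AyoAnab}}; see also {\cite[Ex.~17.1.7]{CD}}]\label{thm:geo}
The following hold:
\begin{enumerate}
\item The subcategories $\Dbgeo(X)$ are stable under the six operations, and under ordinary and perverse truncation.
\item There are symmetric monoidal equivalences $\cD(X) \simeq \Ind \Dbgeo(X)$, compatible with inverse images, which identify $F$ with $\Bti_X^*$ on $\DAct(X)$.
\end{enumerate}
\end{thm}

We identify $\Dbgeo(X)$ with the compact objects of $\cD(X)$.
The functors $f^*$, $f_*$, $f_!$, $f^!$, their adjunctions, and the localization triangles extend to ind-objects.
By (T1), so do the ordinary and the perverse $t$-structure.

\begin{nota}
A statement which does not specify a $t$-structure applies to each of these two.
We then write $\cA(X)$ for the heart of $\Dbgeo(X)$ and $H^n$ for the cohomology functors.
In the perverse case we also write $\Pervgeo(X)$ for $\cA(X)$; its objects have finite length.
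\end{nota}

\subsection{Injective objects}

Nori's theorem on constructible sheaves~\cite{Nori} holds for sheaves of geometric origin:

\begin{thm}[{\cite[Thm.~1.6.32]{AyoAnab}}; see {\cite[\S~2]{Tub}} for an axiomatic version]\label{thm:Nori}
The category $\Dbgeo(X)$ is the bounded derived category of its ordinary heart.
\end{thm}

The perverse case of the next result amounts to Beilinson's theorem~\cite{BeiDer} for $\Dbgeo(X)$, for which see also~\cite[\S~4.3]{JT} and the appendix of~\cite{Pham}.
The proof is a condensed form of Beilinson's d\'evissage.

\begin{prop}\label{prop:inj}
Let $I$ be an injective object of $\Ind \cA(X)$.
Then $\Hom_{\cD(X)}(K, I[n]) = 0$ for all $K \in \cA(X)$ and $n \geq 1$.
\end{prop}

\begin{proof}
Fix $u \colon K \to I[n]$.
Since $K$ is compact, $u$ factors as $K \xrightarrow{v} L[n] \to I[n]$ with $L \in \cA(X)$.
For the ordinary $t$-structure, Theorem~\ref{thm:Nori} and (T3) give a monomorphism $L \to L'$ killing $v$.
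The morphism $L \to I$ extends to $L'$, so $u = 0$.

Consider now the perverse $t$-structure.
Morphisms to $I[1]$ classify extensions in the heart, so we may assume $n \geq 2$.
We use induction on $\dim X$, starting from the empty variety.
If $j$ is the inclusion of an affine open subset, then $j_!$ and $j_*$ are $t$-exact~\cite[Cor.~4.1.3]{BBD}; in particular, $j^* I$ is injective.
For a finite affine open cover $(j_a)$, the monomorphism $I \to \bigoplus_a j_{a,*} j_a^* I$ splits.
By adjunction, we may therefore assume that $X$ is affine.

On some smooth dense open subset $U$, both $K$ and $L$ are local systems shifted by the dimension.
By Theorem~\ref{thm:Nori}, $v|_U$ is killed by embedding the second local system into an ordinary sheaf of geometric origin.
Shrink $U$ so that this sheaf is a local system too, and so that $U = \{f \neq 0\}$ for a function $f$ on $X$.
Write $j \colon U \to X$ for the inclusion and $i \colon Z \to X$ for its complement.
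Now $j^* v$ is killed by a monomorphism in $\Pervgeo(U)$, and $j^* I$ is injective, so $j^* u = 0$ as before.
By the triangle $i_* i^! I \to I \to j_* j^* I$, the morphism $u$ comes from $\Hom(i^* K, i^! I[n])$.

We claim that $I \to j_* j^* I$ is an epimorphism.
For $N \in \Pervgeo(U)$, Beilinson's maximal extension~\cite{BeiGlue} factors the canonical map as
\[
j_! N \hookrightarrow \Xi_f N \twoheadrightarrow j_* N.
\]
It lies in $\Pervgeo(X)$, because it is the kernel of a morphism $j_!(N \otimes f^* J) \to j_*(N \otimes f^* J')$ with $J, J'$ unipotent local systems on $\C^\times$ (see~\cite[\S~3]{Reich}).
Given $N \to j^* I$, extend its adjoint $j_! N \to I$ to $\Xi_f N$.
The composites $\Xi_f N \to I \to j_* j^* I$ and $\Xi_f N \twoheadrightarrow j_* N \to j_* j^* I$ agree on $U$, hence they are equal.
So the image of $I$ contains the image of $j_* N$.
As $j_* j^* I$ is a filtered colimit of such objects $j_* N$, the claim follows.

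Consequently $i^! I$ lies in the heart.
It is injective, since $\Hom(-, i^! I) = \Hom(i_* -, I)$ is exact.
The complex $i^* K$ lies in perverse degrees $-1$ and $0$, because $i_* i^* K$ is the cone of $j_! j^* K \to K$.
Since $n \geq 2$ and $\dim Z < \dim X$, the inductive hypothesis gives $\Hom(i^* K, i^! I[n]) = 0$.
\end{proof}

\begin{cor}\label{cor:inj}
For $I$ as above and every $K \in \Dbgeo(X)$, the map $H^0 \colon \Hom(K, I) \to \Hom(H^0 K, I)$ is bijective.
\end{cor}

\begin{proof}
Both sides are cohomological functors of $K$, so it suffices to treat shifts of objects of $\cA(X)$.
For a non-zero shift both sides vanish, by Proposition~\ref{prop:inj} or by the axioms of a $t$-structure.
\end{proof}

\section{Ayoub's equivariant categories}\label{sect:equiv}

In this section we write Ayoub's category as the limit of a cosimplicial diagram of module categories.
From this description we obtain its $t$-structures and the formula for coinduced objects.

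\subsection{The motivic Galois action}

Let $\cH := \Bti_k^* \cB \in D(\Q)$ be the motivic Hopf algebra.

\begin{thm}[{\cite[Cor.~2.105]{AyoHopf}}]\label{thm:conn}
The complex $\cH$ is connective.
\end{thm}

Set $\cO := H^0(\cH)$.
Ayoub's classical motivic Galois group is $G := \Spec \cO$.
By Theorem~\ref{thm:geo}(2), the functor $V \mapsto \cB \otimes V$ is a monoidal equivalence $D(\Q) \simeq \cD(k)$, and it takes $\cH$ to $F\cB$.
Thus we have an isomorphism
\begin{equation}\label{eq:BB}
\cB \otimes \cB \simeq \cB \otimes \cH
\end{equation}
of commutative algebras over the left factor $\cB$.
Let $t \colon \cB \to \cB \otimes \cH$ correspond to the inclusion of the right factor.

For a classical commutative $\Q$-algebra $\Lambda$, put $\cB_\Lambda := \cB \otimes \Lambda$.
By~\eqref{eq:BB}, the $\Lambda$-algebra endomorphisms of $\cB_\Lambda$ correspond to the algebra maps $g \colon \cH \to \Lambda$, that is, to the points $g \in G(\Lambda)$.
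The endomorphism attached to $g$ is the $\Lambda$-linear extension of $(1 \otimes g) \circ t$.
These endomorphisms are invertible, and they define the action of $G$ on $\cB$~\cite[Thm.~1.3.21]{AyoAnab}.

\begin{constr}[{\cite[Constr.~2.3.4, Prop.~2.3.5, Cor.~2.3.6]{AyoAnab}}]
Let $\CAlg_{BG}$ be the category of classical commutative $\Q$-algebras in which a morphism $\Lambda \to \Lambda'$ is a pair $(\phi, g)$, with $\phi$ a homomorphism and $g \in G(\Lambda')$.
Composition is given by $(\phi', g') \circ (\phi, g) = (\phi' \phi, g' \phi'(g))$.
Such a pair induces the algebra map $g \circ (1 \otimes \phi) \colon \cB_\Lambda \to \cB_{\Lambda'}$.
Put
\[
\cD(X)_\Lambda := \Mod_{\cB_\Lambda}(\DA(X)), \qquad \cD(X)^G := \lim_{\Lambda \in \CAlg_{BG}} \cD(X)_\Lambda,
\]
where the transition functors are extensions of scalars.
Evaluation at $\Q$ is a conservative, colimit-preserving functor $\omega \colon \cD(X)^G \to \cD(X)$.
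Ayoub's category of Nori motivic sheaves is
\[
\Dbgeo(X)^G := \omega^{-1}(\Dbgeo(X)).
\]
These categories carry the six operations, and $\omega$ commutes with them.
The \emph{equivariant realization}
\[
\tF \colon \DA(X) \to \cD(X)^G, \qquad A \mapsto (\cB_\Lambda \otimes A)_\Lambda
\]
commutes with colimits, inverse images and tensor products, and satisfies $\omega \tF = F$.
\qed
\end{constr}

The coproduct of $n+1$ copies of $\Q$ in $\CAlg_{BG}$ is $\cO^{\otimes n}$.
Its structure maps are given by the unit point and the $n$ tautological points of $G(\cO^{\otimes n})$.
These coproducts form a cosimplicial object.
For each $\Lambda$, the simplicial set $\Hom(\cO^{\otimes \bullet}, \Lambda) = G(\Lambda)^{\bullet + 1}$ is contractible.
By cofinality, we obtain
\begin{equation}\label{eq:Tot}
\cD(X)^G = \lim_{[n] \in \Delta} \Mod_{\cB^n}(\DA(X)), \qquad \cB^n := \cB \otimes \cO^{\otimes n}.
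\end{equation}
The underlying simplicial scheme is the nerve of $G$.
The two cofaces $v_0, v_1 \colon \cB \to \cB \otimes \cO$ are the inclusion and the map induced by $t$, respectively.

\subsection{The two $t$-structures}

\begin{nota}
For an $\cH$-module $V$, define $T_V \colon \cD(X) \to \cD(X)$ by
\[
T_V K := (\cB \otimes V) \otimes_{t, \cB} K.
\]
The relative tensor product is formed through $t$, and the result is a $\cB$-module through the left factor.
\end{nota}

The functor $T_V$ is exact in $V$, and it commutes with colimits and with inverse images.
On free modules, $T_V F A = V \otimes FA$.
By~\eqref{eq:BB}, we have $T_{\cH} = FR$.

\begin{lem}\label{lem:twist}
If $V$ is connective, then $T_V$ is right $t$-exact.
\end{lem}

\begin{proof}
It suffices to show that $T_V K$ is connective when $K$ is compact and connective.
Suppose first that $X$ is the spectrum of a finite extension of $k$.
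Then $X^\sigma$ is finite, so $K$ is a retract of a finite sum of objects $\Q_X[n]$ with $n \geq 0$.
Since $T_V \Q_X = V \otimes \Q_X$, the result holds in this case.

In general, choose $A \in \DAct(X)$ such that $K$ lies in the thick subcategory generated by $FA$.
Stratify $X$ by smooth connected subvarieties $s \colon S \to X$ along which $FA$, and hence $K$, has locally constant cohomology.
By localization, $T_V K$ is a finite extension of the objects $s_! s^* T_V K$.
Fix a stratum, and put $m = 0$ in the ordinary case and $m = -\dim S$ in the perverse case.
Then $s^* K$ lies in ordinary degrees $\leq m$, and it is enough to prove the same for $N := s^* T_V K$.

The object $N$ lies in the thick subcategory generated by $V \otimes s^* FA$, hence in the localizing subcategory generated by the compact object $s^* FA$.
So it is a filtered colimit of compact objects with locally constant cohomology.
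Thus each ordinary cohomology object $H^n N$ is a filtered colimit of local systems $L_\alpha$.
Let $n > m$, and let $x$ be a closed point of $S$.
By the first case, $x^* N = T_V x^* K$ lies in degrees $\leq m$.
Hence, for every $\alpha$, some transition map $L_\alpha \to L_\beta$ vanishes on $x^\sigma$.
Since $x^\sigma$ meets every connected component of $S^\sigma$, this transition map is zero.
Therefore $H^n N = 0$, and we conclude by (T1).
\end{proof}

\begin{prop}\label{prop:t}
There is a $t$-structure on $\cD(X)^G$ for which $\omega$ is $t$-exact.
Its truncations commute with filtered colimits, and it restricts to a bounded $t$-structure on $\Dbgeo(X)^G$.
\end{prop}

\begin{proof}
Give $\cD(X)_\Lambda = \Mod_\Lambda(\cD(X))$ the $t$-structure detected by the forgetful functor to $\cD(X)$.
Its connective part is generated under colimits by the objects $K \otimes \Lambda$ with $K$ connective.
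An element $g \in G(\Lambda)$ takes $K \otimes \Lambda$ to $T_\Lambda K$, where $\Lambda$ is an $\cH$-module through $g$.
So $g$ acts by a right $t$-exact functor, by Lemma~\ref{lem:twist}.
The same holds for $g^{-1}$, hence $g$ acts $t$-exactly.

Every face map $G^{n+1} \to G^n$ of the nerve is isomorphic to a projection, so it makes $\cO^{\otimes (n+1)}$ a free $\cO^{\otimes n}$-module.
It follows that all coface functors in~\eqref{eq:Tot} are $t$-exact.
A limit over $\Delta$ can be computed over the subcategory of injective maps, so~\eqref{eq:Tot} has a $t$-structure with termwise truncations.
The remaining assertions hold because $\omega$ is conservative, $t$-exact and colimit-preserving.
\end{proof}

\begin{nota}
We write $\cA(X)^G$ for the heart of $\Dbgeo(X)^G$, or $\Pervgeo(X)^G$ in the perverse case.
We set $\thh := H^0 \circ \tF$.
This functor commutes with filtered colimits and takes $\DAct(X)$ to $\cA(X)^G$.
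\end{nota}

Note that $\omega$ is exact and faithful on the hearts.

\begin{lem}\label{lem:compact}
For $E \in \cA(X)^G$ and $n \geq 0$, the functor $\Hom(E, -[n])$ commutes with filtered colimits in the heart of $\cD(X)^G$.
\end{lem}

\begin{proof}
Let $N$ lie in the heart, and write $E^m$ and $N^m$ for the components in~\eqref{eq:Tot}.
Then
\[
\Map(E, N[n]) = \lim_{[m] \in \Delta} \Map(E^m, N^m[n]).
\]
Each $E^m = \omega E \otimes \cO^{\otimes m}$ is compact, so each term commutes with filtered colimits in $N$.
Each term is an $n$-truncated space, since $E^m$ and $N^m$ lie in the heart.
Hence the totalization agrees with the $(n+1)$-st partial totalization, which is a finite limit.
\end{proof}

\subsection{Coinduced objects}

Let $\omega_*$ be the right adjoint of $\omega$.
For $L \in \cD(X)$, the counit $\omega \tF R L = FRL \to L$ corresponds by adjunction to a morphism
\[
c_L \colon \tF R L \to \omega_* L.
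\]

\begin{prop}\label{prop:coind}
Let $L \in \Ind \cA(X)$.
Then $\omega_* L$ lies in the heart of $\cD(X)^G$, and $c_L$ induces an isomorphism
\[
\thh(RL) \xrightarrow{\sim} \omega_* L.
\]
In particular, $\omega_* L$ is a filtered colimit of objects $\thh(A_\alpha)$ with $A_\alpha \in \DAct(X)$.
\end{prop}

\begin{proof}
Write $v_i^*$ and $v_{i,*}$ for extension and restriction of scalars along $v_i$.
Since the nerve of $G$ is a groupoid, adjoining one vertex to a map $[m] \to [n]$ gives a pushout $\cB^{n+1} = \cB^n \otimes_{\cB^m} \cB^{m+1}$.
Thus the diagram~\eqref{eq:Tot} satisfies the Beck--Chevalley condition.
By the dual of~\cite[Thm.~4.7.5.2]{HA}, the mate of $v_0^* \omega \simeq v_1^* \omega$ is then an isomorphism
\[
\omega \omega_* \xrightarrow{\sim} v_{0,*} v_1^* = T_{\cO}.
\]
This is the usual formula for coinduction.
The functors $v_1^*$ and $v_{0,*}$ are $t$-exact by the proof of Proposition~\ref{prop:t}, so $\omega_* L$ lies in the heart.

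The composite of $\omega(c_L)$ with this isomorphism is the mate of $v_0^* F \simeq v_1^* F$.
Explicitly, it is the map
\[
(\cB \otimes \cB) \otimes_{\cB} L \to (\cB \otimes \cO) \otimes_{v_1, \cB} L
\]
induced by $(v_0, v_1)$.
Under~\eqref{eq:BB}, it becomes the map $T_{\cH} L \to T_{\cO} L$ induced by $\cH \to \cO$.
By Theorem~\ref{thm:conn}, the fibre of $\cH \to \cO$ is $V[1]$ for a connective $\cH$-module $V$.
By Lemma~\ref{lem:twist}, the fibre $T_V L[1]$ of $\omega(c_L)$ lies in degrees $\leq -1$.
Hence $H^0(c_L)$ is invertible.
For the last assertion, write $RL$ as a filtered colimit of constructible motives $A_\alpha$.
\end{proof}

\begin{rem}\label{rem:mono}
Let $E \in \cA(X)^G$, and let $\omega E \to L$ be a monomorphism in $\Ind \cA(X)$.
Its adjoint $E \to \omega_* L$ is a monomorphism too, because the given map factors as $\omega E \to \omega \omega_* L \to L$.
\end{rem}

\section{The comparison theorem}\label{sect:comp}

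We now compare the two theories, first on the hearts and then on the derived categories.
Until \S~\ref{subsect:six}, we use nothing about $\cM(X)$ beyond its definition.

\subsection{The comparison functors}

By definition~\cite[\S\S~1, 2.1]{IM}, the abelian category $\cM(X)$ sits in a factorization
\[
\pH^0 \circ \Bti_X^* \colon \DAct(X) \xrightarrow{h} \cM(X) \xrightarrow{\iota} \Perv(X)
\]
with $h$ homological and $\iota$ faithful and exact, and it is initial among such factorizations.
By construction, every object of $\cM(X)$ is a subquotient of some $h(A)$.

For the perverse $t$-structure, the pair $(\thh, \omega)$ is another such factorization.
As in~\cite[\S~5.1]{JT}, we get a faithful exact functor
\[
o_X \colon \cM(X) \to \Pervgeo(X)^G, \qquad o_X \circ h = \thh, \quad \omega \circ o_X \simeq \iota.
\]
By (T2), it extends to $\Db(\cM(X))$.

\begin{thm}\label{thm:comp}
For every $k$-variety $X$, the functor $o_X \colon \Db(\cM(X)) \to \Dbgeo(X)^G$ is an equivalence of stable $\infty$-categories.
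\end{thm}

\subsection{Proof of the equivalence}

Theorem~\ref{thm:comp} is the combination of the next two propositions.

\begin{prop}\label{prop:hearts}
The functor $o_X \colon \cM(X) \to \Pervgeo(X)^G$ is an equivalence.
\end{prop}

\begin{proof}
\emph{Step 1: every $E \in \Pervgeo(X)^G$ embeds into $\thh(A)$ for some $A \in \DAct(X)$.}
By Remark~\ref{rem:mono} and Proposition~\ref{prop:coind}, we have a monomorphism $E \to \omega_* \omega E = \colim_\alpha \thh(A_\alpha)$.
By Lemma~\ref{lem:compact}, it factors through some $\thh(A_\alpha)$.

\emph{Step 2: for $A \in \DAct(X)$, every subobject $S \subset \thh(A)$ comes from a subobject of $h(A)$.}
Let $Q := \thh(A)/S$, and embed $\omega Q$ into an injective object $I$ of $\Ind \Pervgeo(X)$.
By Corollary~\ref{cor:inj}, the composite $H^0 FA \twoheadrightarrow \omega Q \hookrightarrow I$ equals $H^0(u)$ for some $u \colon FA \to I$.
Let $u' \colon A \to RI$ be the adjoint morphism of motives.
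By the definition of $c_I$, the morphism $c_I \circ \tF(u') \colon \tF A \to \omega_* I$ is adjoint to $u$.
Applying $H^0$ and using Proposition~\ref{prop:coind}, we see that
\[
\thh(A) \xrightarrow{\thh(u')} \thh(RI) \xrightarrow{\sim} \omega_* I
\]
is adjoint to $H^0(u)$.
It is therefore the composite $\thh(A) \twoheadrightarrow Q \to \omega_* I$, whose second arrow is a monomorphism by Remark~\ref{rem:mono}.
Thus $S = \ker \thh(u')$.

Since $A$ is compact, we can write $u'$ as a filtered colimit of morphisms $u_\alpha \colon A \to A_\alpha$ in $\DAct(X)$.
The subobjects $\ker \thh(u_\alpha)$ form a filtered family with union $S$.
As $\thh(A)$ has finite length, for some $\alpha$ we have
\[
S = \ker \thh(u_\alpha) = o_X(\ker h(u_\alpha)).
\]

\emph{Step 3: conclusion.}
The first two steps show that $o_X$ is essentially surjective.
Being faithful and exact, $o_X$ reflects isomorphisms and inclusions between subobjects.
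Every $M \in \cM(X)$ is a subquotient of some $h(A)$, so Step~2 implies that every subobject of $o_X M$ comes from a subobject of $M$.
In particular, the graph of a morphism $\varphi \colon o_X M \to o_X N$ comes from a subobject $\Gamma \subset M \oplus N$.
The projection $\Gamma \to M$ is invertible, and $M \simeq \Gamma \to N$ lifts $\varphi$.
Hence $o_X$ is full.
\end{proof}

\begin{prop}\label{prop:Bei-equiv}
For both $t$-structures, the functor $\Db(\cA(X)^G) \to \Dbgeo(X)^G$ is an equivalence.
\end{prop}

\begin{proof}
We check the criterion (T3).
Let $u \colon E \to E'[n]$, with $E, E' \in \cA(X)^G$ and $n \geq 1$.
Embed $\omega E'$ into an injective object $I$ of $\Ind \cA(X)$.
The adjoint monomorphism $E' \to \omega_* I$ kills $u$, since
\[
\Hom(E, \omega_* I[n]) = \Hom(\omega E, I[n]) = 0
\]
by Proposition~\ref{prop:inj}.
Write $\omega_* I = \colim_\alpha \thh(A_\alpha)$ as in Proposition~\ref{prop:coind}.
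By Lemma~\ref{lem:compact}, the monomorphism factors through a morphism $E' \to \thh(A_\alpha)$ which already kills $u$.
This is a monomorphism in $\cA(X)^G$, as required.
\end{proof}

\subsection{Compatibility with the six operations}\label{subsect:six}

Theorem~\ref{thm:comp} transports Ayoub's operations to $\Db(\cM(X))$ for all $X$.
It remains to see that they agree with those of Ivorra--Morel and Terenzi.
The latter are defined for quasi-projective varieties, so all varieties in this subsection are quasi-projective.

By~\cite[Thm.~5.1]{IM} and~\cite[Thm.~2.1, Thm.~5.1]{Ter}, the triangulated categories $\Db(\cM(X))$ form a symmetric monoidal fibered category with six operations.
The forgetful functors $\iota = \omega \circ o$ to $\Dbct(X)$ form a morphism of symmetric monoidal fibered categories which commutes with these operations.
For an operation $\Phi$, write $\kappa_\Phi \colon \iota \Phi \xrightarrow{\sim} \Phi \iota$ for the compatibility isomorphism.
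Call a natural transformation \emph{enhanced} if it is induced by a natural transformation between functors of $\infty$-categories.
We need the following description of the construction.

\begin{itemize}
\item[(N1)] Let $\Phi$ be $p^*[d]$ for $p$ smooth of relative dimension $d$, or $i_*$ for $i$ a closed immersion, or the external product $\boxtimes$.
Then $\Phi$ is exact in each variable on the categories $\cM(X)$, and both $\Phi$ and $\kappa_\Phi$ are extended from these categories as in (T2).
There they are defined by the universal property.
In particular, for every constructible motive $A$ with perverse realization (every pair of such motives, for $\boxtimes$), there is an isomorphism $\Phi h(A) \simeq h(\Phi A)$ which identifies $\kappa_\Phi$ with $\Bti^* \Phi A \simeq \Phi \Bti^* A$ \cite[\S~2]{IM}, \cite[\S~2]{Ter}.
Every object of $\cM(X)$ is a subquotient of $h(A)$ for some such $A$ \cite[Thm.~1.12]{Ter}.

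\item[(N2)] The functor $i^*$ is the left adjoint of $i_*$.
For a general morphism $f = p \circ i$ one has $f^* \simeq i^* p^*$, and the tensor product is the inverse image of $\boxtimes$ along the diagonal.
Thus these are functors of $\infty$-categories.
Their isomorphisms $\kappa$ are obtained from those of (N1) by taking mates and composing.

\item[(N3)] The constraints $(gf)^* \simeq f^* g^*$ and $f^*(- \otimes -) \simeq f^* - \otimes f^* -$, and the associativity and commutativity constraints, are enhanced.
Indeed, they are built by composition, inversion and adjunction from transformations between $t$-exact functors, which are defined on the hearts and extended as in (T2) \cite[\S~4]{IM}, \cite[\S~2]{Ter}; see also~\cite[\S~3]{Tub}.
\end{itemize}

\begin{prop}\label{prop:six}
Let $\Phi$ be an inverse image functor or a tensor product.
There is a unique enhanced isomorphism $\theta_\Phi \colon o \Phi \xrightarrow{\sim} \Phi o$ with $\omega(\theta_\Phi) = \kappa_\Phi$.
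These isomorphisms make $o$ an equivalence of symmetric monoidal fibered categories, and $o$ commutes with the six operations.
\end{prop}

\begin{proof}
\emph{Existence.}
First let $\Phi$ be as in (N1).
The functor $\tF$ commutes with $\Phi$ on constructible motives: for $i_*$, the exchange map is invertible because it is so after applying $\omega$.
For a perverse Nori motive $M$ (or a pair of them), we may regard $\kappa_\Phi$ as an isomorphism $\omega o \Phi M \to \omega \Phi o M$.
If $M = h(A)$ with $A$ as in (N1), it lifts to the equivariant isomorphism
\[
o \Phi h(A) \simeq \thh(\Phi A) \simeq \Phi \thh(A) = \Phi o h(A).
\]
Suppose that it lifts for $M$, and let $M' \subset M$.
The composite $o \Phi M' \to \Phi o M \to \Phi o (M/M')$ vanishes after applying $\omega$, so it is zero.
Hence $\kappa_\Phi$ lifts for $M'$ and for $M/M'$.
Arguing in each variable, we see that it lifts for all $M$.
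The lifts are natural and invertible, because $\omega$ is faithful and exact on the heart.
By (T2), they extend to an enhanced isomorphism $\theta_\Phi$ with $\omega(\theta_\Phi) = \kappa_\Phi$.

Since $o$ is an equivalence, the mate of $\theta_{i_*}$ gives an enhanced isomorphism $\theta_{i^*}$.
Composing as in (N2), we obtain $\theta_\Phi$ for all inverse images and tensor products.

\emph{Uniqueness and coherence.}
Let $\Phi$ and $\Psi$ be composites of inverse images and tensor products, with the same source and target.
We claim that an enhanced transformation $o \Phi \to \Psi o$ is determined by its image under $\omega$.
Transport the \emph{ordinary} $t$-structure to $\Db(\cM(X))$ through $o$.
By Proposition~\ref{prop:Bei-equiv}, this category is the bounded derived category of its ordinary heart.
The functors $o \Phi$ and $\Psi o$ preserve the ordinary hearts, as one checks after applying $\omega$.
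By (T2), an enhanced transformation between them is determined by its restriction to these hearts, on which $\omega$ is faithful.
This proves the claim, and with it the uniqueness of $\theta_\Phi$.

The compatibility of the $\theta_\Phi$ with each constraint in (N3) is an equality between two enhanced transformations of this kind.
It holds after applying $\omega$, since the $\kappa_\Phi$ are compatible with that constraint.
By the claim, it holds.
The unit constraints require no check: an equivalence compatible with tensor products and associativity is unital in a unique way, and a multiplicative isomorphism between monoidal functors respects units~\cite[\S~2.4]{EGNO}.

\emph{The other operations.}
The functors $f_*$ and the internal Hom are the right adjoints of $f^*$ and $\otimes$.
One has $f_! = \bar{f}_* j_!$ for a compactification $f = \bar{f} \circ j$, where $j_!$ is the left adjoint of $j^*$, and $f^!$ is the right adjoint of $f_!$.
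An equivalence of monoidal fibered categories preserves these adjunctions, and the exchange transformations built from them.
\end{proof}

\section{Consequences of the proof}\label{sect:appl}

Since Theorem~\ref{thm:comp} was proved from the definition of $\cM(X)$ alone, it gives new proofs of some results on which the earlier argument relied.
The first is due to Ivorra--Morel, Terenzi and Tubach.

\begin{cor}
The stable $\infty$-categories $\Db(\cM(X))$, for $X$ any $k$-variety, carry a six functor formalism compatible with $\iota$.
There are functors $\Nri_X^* \colon \DAct(X) \to \Db(\cM(X))$ which commute with the six operations and satisfy $\iota \circ \Nri_X^* \simeq \Bti_X^*$ and $\pH^0 \circ \Nri_X^* \simeq h$.
\end{cor}

\begin{proof}
Transport the operations through Theorem~\ref{thm:comp}, and set $\Nri_X^* := o_X^{-1} \circ \tF$.
The exchange maps of $\tF$ are invertible on constructible motives, because those of $\Bti_X^*$ are and $\omega$ is conservative.
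\end{proof}

\begin{rem}
For $X = \Spec(k)$, we have $\cD(k)_\Lambda = D(\Lambda)$ naturally in $\Lambda \in \CAlg_{BG}$.
So Proposition~\ref{prop:hearts} reads $\cM(k) \simeq \Rep_\Q(G)$.
This is the theorem of Choudhury--Gallauer, for Ivorra--Morel's definition of $\cM(k)$.
The identification of the latter with Nori's original category is~\cite[Prop.~2.11]{IM}, which we neither use nor reprove.
\end{rem}

Jacobsen--Terenzi also show that every perverse sheaf of geometric origin is a subquotient of one underlying a perverse Nori motive~\cite[\S~5.4]{JT}.
Their proof depends on~\cite{Jac}.
A slightly stronger statement follows directly from Lemma~\ref{lem:twist}.

\begin{cor}
Every $L \in \Pervgeo(X)$ is a quotient of $\pH^0 \Bti_X^* A$ for some $A \in \DAct(X)$.
\end{cor}

\begin{proof}
The counit $FRL \to L$ is the map $T_{\cH} L \to T_{\Q} L$ induced by the augmentation $\cH \to \Q$, whose fibre is connective.
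By Lemma~\ref{lem:twist}, the map $\pH^0 FRL \to L$ is an epimorphism.
Write $RL$ as a filtered colimit of constructible motives $A_\alpha$.
Since $L$ has finite length, some $\pH^0 F A_\alpha$ maps onto $L$.
\end{proof}

\end{document}
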